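\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\BK}{\mathbb B_K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\nH}{\nabla_{\mathrm H}}
\newcommand{\DH@}{}
\newcommand{\LH}{\Delta_{\mathrm H}}
\newcommand{\divH}{\operatorname{div}_{\mathrm H}}
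\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\wy}{\langle y\rangle}
\newcommand{\hT}{\widehat T}
\newcommand{\hTh}{\widehat\Theta}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Step}[2]{\smallskip\noindent\textbf{Step #1} (#2).}

\title[Hasselmann's programme for an EBM coupled to the primitive equations]{Hasselmann's programme for an energy balance model coupled to the three-dimensional primitive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article derives a stochastic climate model from a Sellers-type energy balance model which is coupled, through a dynamic boundary condition, to the fast, randomly forced three-dimensional primitive equations. As the ratio $\eps$ of the two time scales tends to zero, the temperature converges with the sharp rate $\sqrt\eps$ to the solution of a closed deterministic equation. Its fluctuations converge to a Gaussian process driven by a Green--Kubo noise, and near a stable climate they are described by a stationary Ornstein--Uhlenbeck process up to times $\eps^{-N}$ for every $N$. No smallness of the data, the coupling or the forcing is assumed.
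\end{abstract}

\maketitle

\section{Introduction}

Consider an ocean whose currents change quickly and whose temperature changes slowly, with the surface temperature obeying a radiation balance. In 1976, Hasselmann \cite{Has} proposed that in such a system the fast variables can be eliminated. They should leave behind a mean drift and a small white noise, and the response of the slow variables to this noise should account for climate variability. We prove this for the system
\begin{equation}\label{eq:model}
\left\{\begin{aligned}
\eps\dd v^\eps+(u^\eps\cdot\nabla v^\eps-\Delta v^\eps+\nH p^\eps)\dd t&=\sqrt\eps\,\sigma\dd W&&\text{in }\cO,\\
\partial_zp^\eps=-T^\eps,\qquad\operatorname{div}u^\eps&=0&&\text{in }\cO,\\
\partial_tT^\eps+u^\eps\cdot\nabla T^\eps-\Delta T^\eps&=0&&\text{in }\cO,\\
T^\eps|_{\Gamma_u}&=\rho^\eps&&\text{in }G,\\
\partial_t\rho^\eps+v^\eps|_{\Gamma_u}\cdot\nH\rho^\eps-\LH\rho^\eps+(\partial_zT^\eps)|_{\Gamma_u}&=R(x,\rho^\eps)&&\text{in }G.
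\end{aligned}\right.
\end{equation}
Here $G=\R^2/\mathbb Z^2$ and $\cO=G\times(0,1)$, with surface $\Gamma_u=G\times\{1\}$ and bottom $\Gamma_b=G\times\{0\}$. The unknowns are the velocity $u^\eps=(v^\eps,w^\eps)$, the pressure $p^\eps$, the temperature $T^\eps$ and the surface temperature $\rho^\eps$. The boundary conditions are
\[
\partial_zv^\eps=0,\quad w^\eps=0\ \text{ on }\Gamma_u\cup\Gamma_b,\qquad\partial_zT^\eps=0\ \text{ on }\Gamma_b.
\]
The radiation balance is $R(x,\rho)=Q(x)\beta(\rho)-|\rho|^3\rho$, with a bounded insolation $Q>0$ and the co-albedo $\beta(\rho)=\beta_1+\frac12(\beta_2-\beta_1)(1+\tanh(\rho-\rho_{\rm ref}))$, where $0<\beta_1<\beta_2$.

For $\sigma=0$, this model was introduced by Del Sarto, Hieber and Z\"ochling \cite{DHZ}, who proved global strong well-posedness for fixed $\eps$. They also studied a stochastic variant in which a noise is inserted into the surface equation, and they suggested that a part of it, of size $\sqrt\eps$, represents the weather. In \eqref{eq:model} the temperature equations contain no noise. Only the fluid is stirred, by a force of order one on its own time scale $t/\eps$.

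The aim of this article is threefold. Firstly, we show that at each frozen temperature $T$ the fluid has a well-defined mean circulation $U(T)$, which is differentiable in $T$, and a non-degenerate Green--Kubo covariance $\Sigma(T)$. Secondly, we prove that
\[
(T^\eps,\rho^\eps)=(\hT,\widehat\rho)+\sqrt\eps\,Y+o(\sqrt\eps)\quad\text{in law}.
\]
Here $(\hT,\widehat\rho)$ solves the temperature equations with velocity $U(\hT)$, and $Y$ is an explicit Gaussian process. The climate noise is thus derived rather than postulated. Thirdly, we show that near a stable climate the stationary linear model of Hasselmann is valid for longer than any power of $1/\eps$.

Let us describe the approach. The fast flow is not contractive, and the available estimates provide no moments for the growth of its perturbations. We therefore compare two flows by nudging one towards the other, on a number of modes which is adapted to the current size of the solution, and we pay for the nudging by a change of measure. The price is polynomial in a strong norm of the velocity. To afford it, we show in Section~\ref{sec:global} that the pressure is absorbed in an $L^{2+\delta}$-estimate once $\delta$ is small compared with the inverse of the $L^2$-norm. The nudging yields mixing, linear response, and a comparison of the coupled flow with the frozen one over $\log^2\eps$ units of fast time. A martingale decomposition then gives the limit theorems.

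Some questions remain open. We force all modes of the fluid, although the amplitudes may be arbitrarily small and may decay at any polynomial rate. We do not treat finite-dimensional forcing, the purely deterministic case $\sigma=0$, or large deviations.

Section~\ref{sec:hass} reviews earlier work, and Section~\ref{sec:main} states the results. Sections~\ref{sec:local} and~\ref{sec:global} contain the local theory and the uniform bounds. The frozen flow is studied in Section~\ref{sec:frozen}, and the limit theorems are proved in Section~\ref{sec:limit}.

\section{Hasselmann's programme and existing results}\label{sec:hass}

Arnold \cite{Arn} and Kifer \cite{Kif} formulated Hasselmann's proposal as a sequence of limit theorems in the averaging theory of Khasminskii \cite{Kha}. A law of large numbers gives the mean climate, and a central limit theorem gives the noise. In the recent work on energy balance models, the noise is either assumed \cite{DF,DHZ} or derived from a fast Ornstein--Uhlenbeck process \cite{DFL}.

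For stochastic partial differential equations, averaging and normal deviations are due to Cerrai and Freidlin \cite{CF}, Cerrai \cite{Cer}, Wang and Roberts \cite{WR}, and R\"ockner, Xie and Yang \cite{RXY}. The fast equation in these works is a semilinear heat equation whose dissipation dominates the nonlinearity. In the fluid models of \cite{LSXZ,DP}, the Navier--Stokes flow is the slow component, and the fast one is contractive or linear to leading order. To our knowledge, no averaging or fluctuation theorem was available in which the fast component is a three-dimensional fluid with its full nonlinearity, driven in turn by the slow variable.

Global well-posedness of the primitive equations is due to Cao and Titi \cite{CT}; see also \cite{HK}. Kashiwabara \cite{Kas} recently obtained an $H^1$-bound whose exponential part is $\exp(C\|v_0\|_2^2)$. Under white noise, invariant measures with logarithmic moments were constructed in \cite{GKVZ}. Lin, Liu and Lu \cite{LLL} proved fractional moment bounds, and exponential mixing even for degenerate noise. Their modulus of continuity is logarithmic, whereas a central limit theorem for \eqref{eq:model} requires differentiability with respect to the buoyancy force. For such response results in two-dimensional models, see \cite{HMa,CKB}.

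Several of our tools are borrowed. Nudging combined with Girsanov's theorem is the method of generalised couplings, see \cite{GMR,BKS}. The martingale decomposition follows McLeish \cite{McL}. Gaining integrability by testing slightly above the energy is a familiar device for compressible flows, see \cite{MV}.

\section{Preliminaries and Main Results}\label{sec:main}

\subsection{Functional setting}
We write $\overline f=\int_0^1f\dd z$, and $\|\cdot\|_p$ and $\|\cdot\|_{1,6}$ for the norms of $L^p$ and $W^{1,6}$. Let
\[
H=\Big\{v\in L^2(\cO;\R^2):\divH\overline v=0,\ \int_\cO v=0\Big\},\qquad V=H\cap H^1,\quad\|v\|_V=\|\nabla v\|_2 .
\]
Let $\mathcal P$ be the orthogonal projection onto $H$, and let $A=-\Delta$ be the Neumann Laplacian on $H$. It has an orthonormal eigenbasis $(e_k)$ with eigenvalues $\lambda_k\ge1$. The projection onto the modes with $\lambda_k\le\lambda$ is denoted by $P_\lambda$. Set
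\[
w(v)=-\int_0^z\divH v,\qquad u(v)=(v,w(v)),\qquad B(v,v')=\mathcal P(u(v)\cdot\nabla v'),
\]
and $F(T)=\nH\theta$, where $\theta=\int_0^zT-\overline{\int_0^zT}$. Note that $\|F(T)\|_{V'}\le C\|T\|_2$. The state space for the velocity is
\[
X=\{v\in H\cap W^{2/3,6}:\partial_zv\in L^6\}\hookrightarrow L^\infty,\qquad\text{and we put}\quad[v]=\|v\|_6+\|\partial_zv\|_6.
\]

For $\Theta=(T,\rho)$, let $\cH^0=L^2(\cO)\times L^2(G)$. Let $\cA$ be the self-adjoint operator on $\cH^0$ given by the form $\|\nabla T\|_2^2+\|\nH\rho\|_2^2$ on $\{\Theta\in H^1\times H^1:T|_{\Gamma_u}=\rho\}$. Thus
\[
\cA\Theta=(-\Delta T,\,-\LH\rho+(\partial_zT)|_{\Gamma_u}).
\]
Its resolvent is compact. Its domain consists of the pairs in $H^2\times H^2$ with $T|_{\Gamma_u}=\rho$ and $(\partial_zT)|_{\Gamma_b}=0$; see \cite[Section~5]{DHZ}. We denote by $\cH^s$ the Hilbert scale with norms $|\Theta|_s=|(1+\cA)^{s/2}\Theta|_0$. Then $\cH^s\hookrightarrow H^s(\cO)\times H^s(G)$ for $0\le s\le2$. With
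\[
\cB(v,\Theta)=(u(v)\cdot\nabla T,\ v|_{\Gamma_u}\cdot\nH\rho),\qquad\cR(\Theta)=(0,R(\cdot,\rho)),
\]
the system \eqref{eq:model} reads
\begin{equation}\label{eq:coupled}
\begin{aligned}
\eps\dd v^\eps+(Av^\eps+B(v^\eps,v^\eps))\dd t&=F(T^\eps)\dd t+\sqrt\eps\,\sigma\dd W,&v^\eps(0)&=v_0,\\
\partial_t\Theta^\eps+\cA\Theta^\eps+\cB(v^\eps,\Theta^\eps)&=\cR(\Theta^\eps),&\Theta^\eps(0)&=\Theta_0 .
\end{aligned}
\end{equation}
Here $W$ is a cylindrical Wiener process on $H$, with its natural filtration. Solutions are adapted processes with paths, on every compact interval $I$, in
\[
\F(I)=C(I;X)\cap L^6(I;W^{1,6})\quad\text{and}\quad\G(I)=H^{1,6}(I;\cH^0)\cap L^6(I;\cH^2),
\]
respectively. On the fast time scale, the velocity solves the \emph{weather equation}
\begin{equation}\label{eq:weather}
\mathrm dv+(Av+B(v,v))\dd t=F(T)\dd t+\sigma\dd W .
\end{equation}
We call it \emph{frozen} if $T$ is deterministic and independent of time. Let $\BK=\{T:\|T\|_\infty\le K\}$.

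\subsection{Main results}
The following hypotheses are in force throughout.

\medskip\noindent\textbf{Assumption (A).}
\begin{enumerate}
\item[(i)] $\sigma e_k=\sigma_ke_k$, where $\sum_k\lambda_k^4\sigma_k^2<\infty$ and $\sigma_k\ge c\lambda_k^{-m}$ for some $c,m>0$.
\item[(ii)] $v_0\in X$ and $\Theta_0=(T_0,\rho_0)\in\cH^2$.
\end{enumerate}
For example, $\sigma=\sigma_0A^{-m}$ is allowed for all $\sigma_0>0$ and $m\ge3$.

\begin{thm}[Statistics of the weather]\label{thm:weather}
For every $T\in L^\infty(\cO)$, the frozen equation \eqref{eq:weather} has a unique invariant probability measure $\mu_T$ on $X$. For every $K$ there are $C,c>0$ such that the following holds for $T,T+h\in\BK$.

\emph{(a)} $\|\operatorname{Law}v(t)-\mu_T\|_{\rm TV}\le C(1+\|v_0\|_2^2)e^{-ct}$, and the mean circulation $U(T)=\int v\dd\mu_T$ satisfies $\|U(T)\|_{1,6}\le C$.

\emph{(b)} There is $U'(T)\in\cL(L^3,V)$, of norm at most $C$, with
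\[
\|U(T+h)-U(T)-U'(T)h\|_V\le C\|h\|_3^{6/5}.
\]

\emph{(c)} The Green--Kubo formula
\[
\langle\Sigma(T)\phi,\phi\rangle_V=\lim_{b\to\infty}\frac1b\,\E\Big(\int_0^b\langle v(t)-U(T),\phi\rangle_V\dd t\Big)^2,\qquad b\in\mathbb N,
\]
defines an injective self-adjoint operator on $V$ with $\operatorname{tr}\Sigma(T)\le C$. The map $\Sigma:(\BK,\|\cdot\|_2)\to\cL(V)$ is continuous.
\end{thm}

The \emph{climate equation} for $\hTh=(\hT,\widehat\rho)$ is
\begin{equation}\label{eq:climate}
\partial_t\hTh+\cA\hTh+\cB(U(\hT),\hTh)=\cR(\hTh),\qquad\hTh(0)=\Theta_0.
\end{equation}
For $Y=(Y_T,Y_\rho)$, put
\[
\cK Y=-\cB(U(\hT),Y)-\cB(U'(\hT)Y_T,\hTh)+\cR'(\hTh)Y.
\]
With a cylindrical Wiener process $\mathcal W$ on $V$, \emph{Hasselmann's equation} is
\begin{equation}\label{eq:hass}
\mathrm dY+\cA Y\dd t=\cK Y\dd t-\cB\big(\Sigma(\hT)^{1/2}\dd\mathcal W,\hTh\big).
\end{equation}
It is understood in the mild sense in $C([0,\tau];\cH^{1/2})$.

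\begin{thm}[Averaging and Gaussian fluctuations]\label{thm:main}
The problems \eqref{eq:coupled} and \eqref{eq:climate} have unique global solutions. Let $\tau>0$.

\emph{(a)} For every $k\ge1$ there is $C$ such that, for all $\eps\in(0,1]$,
\[
\E\sup_{t\le\tau}|\Theta^\eps(t)-\hTh(t)|_{1/2}^k\le C\eps^{k/2}.
\]

\emph{(b)} As $\eps\to0$, the process $\eps^{-1/2}(\Theta^\eps-\hTh)$ converges in law in $C([0,\tau];\cH^{1/2})$ to the unique solution $Y$ of \eqref{eq:hass} with $Y(0)=0$. If $T_0$ is not constant, then $Y\not\equiv0$, so the rate in \emph{(a)} is sharp.
\end{thm}

A time-independent solution $\Theta_*\in\cH^2$ of the climate equation is called a \emph{stable climate} if the semigroup on $\cH^{1/2}$ defined by $\partial_tY+\cA Y=\cK Y$, with $\hTh=\Theta_*$, decays exponentially.

\begin{thm}[Stationary climate variability]\label{thm:long}
Let $\Theta_*$ be a stable climate, and assume that $\hTh(t)\to\Theta_*$ in $\cH^{1/2}$ as $t\to\infty$. Let $t_\eps/|\log\eps|\to\infty$ and $t_\eps\le\eps^{-N}$ for some $N$. Then, for every $\tau>0$,
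\[
\eps^{-1/2}\big(\Theta^\eps(t_\eps+\cdot)-\Theta_*\big)
\]
converges in law in $C([0,\tau];\cH^{1/2})$ to the stationary solution of \eqref{eq:hass} with $\hTh=\Theta_*$.
\end{thm}

\begin{rem}
The surface component of the noise in \eqref{eq:hass} is $-(\Sigma^{1/2}\dd\mathcal W)|_{\Gamma_u}\cdot\nH\widehat\rho$. This identifies the term of order $\sqrt\eps$ anticipated in \cite{DHZ}. It is accompanied by a correlated noise in the interior, and both vanish where the temperature gradient does. Theorem~\ref{thm:long} applies to each stable climate separately, so warm and ice-covered states may coexist.
\end{rem}

\section{Linear theory and local well-posedness}\label{sec:local}

\subsection{The velocity}
Even reflection in $z$ turns $A$ into $-\Delta$ on a torus, and $\mathcal P$ into a Fourier multiplier which is bounded on $L^p$ for $1<p<\infty$. Let $v_0\in X$, let $T$ be measurable with values in $\BK$, and let $Z\in C([0,\tau];D(A^2))$ with $Z(0)=0$. Note that $D(A^2)\hookrightarrow W^{2,\infty}$. We consider
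\begin{equation}\label{eq:y}
\partial_ty+Ay+B(v,v)=F(T),\qquad v=y+Z,\qquad y(0)=v_0 .
\end{equation}
For $Z(t)=\int_0^te^{-(t-s)A}\sigma\dd W$ this is \eqref{eq:weather}. In that case $Z$ is a continuous linear function of the path $\sigma W\in C^{1/4}([0,\tau];D(A^2))$.

\begin{lem}\label{lem:local}
Problem \eqref{eq:y} has a unique maximal solution with $v\in\F$ locally in time. It depends continuously on $(v_0,T,Z)\in X\times L^6_{t,x}\times C(D(A^2))$ and is smooth if the reflected data are smooth. It can be continued as long as
\[
\cN(I)=1+\sup_I[v]+\|v\|_{L^6(I;W^{1,6})}
\]
stays bounded. Existence, uniqueness and continuation persist if a feedback $-\lambda(t)P_{\lambda(t)}(v-a(t))$ is added, with $\lambda\ge0$ bounded and measurable and $a\in C(H)$.
\end{lem}

\begin{proof}
Write $\mathcal Sf(t)=\int_0^te^{-(t-s)A}f(s)\dd s$. The heat equation has maximal $L^6$-regularity in $W^{-1,6}$, with trace space $W^{2/3,6}$; see \cite{DHP}. Moreover, $\partial_zF(T)=\nH T$, and $\nabla e^{t\Delta}$ has norm at most $Ct^{-1/2}$ on $L^6$. Hence $(v_0,T)\mapsto e^{-tA}v_0+\mathcal SF(T)$ is bounded from $X\times L^6_{t,x}$ to $\F$. Next,
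\begin{equation}\label{eq:B3}
\|B(v,v')\|_3\le C\big([v]\|\nabla v'\|_6+\|\nabla v\|_6[v']\big),\qquad\|e^{-tA}\|_{L^3\to W^{1,6}}\le Ct^{-3/4}.
\end{equation}
By H\"older's inequality in time, $\mathcal SB(v,v')$ has norm at most $Ct^{1/12}\|v\|_\F\|v'\|_\F$ in $C([0,t];W^{1,6})$. The contraction principle gives local existence, uniqueness and continuous dependence. The same estimates give the continuation criterion, and smoothness follows by the usual bootstrap. The feedback is a bounded affine map from $H$ to $W^{1,6}$ and does not affect the argument.
\end{proof}

\begin{lem}\label{lem:diff}
There is $C_0$ with the following property. If $a,v\in\F$, $\lambda(t)\ge0$ is locally bounded, and $d$ is an energy solution of
\[
\partial_td+Ad+B(a,d)+B(d,v)+\lambda P_\lambda d=f,
\]
then
\begin{equation}\label{eq:diff}
\tfrac{\mathrm d}{\mathrm dt}\|d\|_2^2+\tfrac12\|d\|_V^2+(\lambda-C_0[v]^4)\|d\|_2^2\le2\langle f,d\rangle .
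\end{equation}
\end{lem}

\begin{proof}
We have $\langle B(a,d),d\rangle=0$ and $2\langle Ad+\lambda P_\lambda d,d\rangle\ge\|d\|_V^2+\lambda\|d\|_2^2$. Integrating by parts in the horizontal part of $B(d,v)$ gives
\[
|\langle B(d,v),d\rangle|\le C[v]\|d\|_3\|d\|_V\le C[v]\|d\|_2^{1/2}\|d\|_V^{3/2}.
\]
Young's inequality finishes the proof.
\end{proof}

\subsection{The temperature}

\begin{lem}\label{lem:cB}
For $v\in V$ and $0<s<1$,
\begin{gather}
|\cB(v,\Theta)|_0\le C\|v\|_{1,6}|\Theta|_{3/2},\qquad|\cB(v,\Theta)|_{-1}\le C\|v\|_{1,6}|\Theta|_{1/2},\label{eq:cB1}\\
|\cB(v,\Theta)|_{-s}\le C_s\|v\|_V|\Theta|_{2-s}.\label{eq:cB2}
\end{gather}
\end{lem}

\begin{proof}
The first bound follows from $\|u(v)\|_6+\|v\|_\infty\le C\|v\|_{1,6}$ and $H^{1/2}(\cO)\hookrightarrow L^3$. For the second, test with $(\varphi,\psi)\in\cH^1$. The interior term is $-\int Tu\cdot\nabla\varphi$, which is bounded by $\|T\|_3\|u\|_6\|\nabla\varphi\|_2$. The surface term is at most $C\|\rho\|_{H^{1/2}}\|\psi v|_{\Gamma_u}\|_{H^{1/2}}$. Extending $\psi$ constantly in $z$, we bound the last factor by $C\|\psi v\|_{H^1(\cO)}\le C\|v\|_{1,6}\|\psi\|_{H^1}$.

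For \eqref{eq:cB2}, use $\|u(v)\|_{L^2(G;L^\infty_z)}\le C\|v\|_V$ together with the two-dimensional embeddings $H^s\hookrightarrow L^{2/(1-s)}$ and $H^{1-s}\hookrightarrow L^{2/s}$, taken with values in $L^2_z$ for the interior term.
\end{proof}

From now on, $K\ge\max\{\|\Theta_0\|_\infty,(\beta_2\|Q\|_\infty)^{1/4}\}$. By the trace embedding and interpolation with $C^{5/6}(I;\cH^0)$,
\begin{equation}\label{eq:emb}
\G(I)\hookrightarrow C(I;\cH^{8/5})\cap C^{11/20}(I;\cH^{1/2}).
\end{equation}

\begin{lem}\label{lem:temp}
Let $v\in L^6_{\rm loc}([0,\infty);W^{1,6}\cap H)$. Then $\partial_t\Theta+\cA\Theta+\cB(v,\Theta)=\cR(\Theta)$, $\Theta(0)=\Theta_0$, has a unique solution $\Theta=\Theta[v]$, and $\|\Theta(t)\|_\infty\le K$. For $I=[t_0,t_0+\tau]$ and $I'=[(t_0-1)_+,t_0+\tau]$,
\begin{equation}\label{eq:temp}
\|\Theta\|_{\G(I)}\le C\big(1+\|v\|_{L^6(I';W^{1,6})}\big)^{16},
\end{equation}
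with $C$ independent of $t_0$. If $v,v'$ range in a bounded subset of $L^6(0,\tau;W^{1,6})$, then $\Phi=\Theta[v]-\Theta[v']$ satisfies, for $t\le\tau$,
\begin{equation}\label{eq:stab}
\mathsf D_\Phi(t):=\sup_{[0,t]}|\Phi|_0^2+\int_0^t|\Phi|_1^2\le C\int_0^t\|v-v'\|_V^2 .
\end{equation}
\end{lem}

\begin{proof}
Extend $R$ constantly in $\rho$ outside $[-K,K]$. By \eqref{eq:cB1}, Picard iteration gives a global mild solution in $C(\cH^{3/2})$. It lies in $\G$ by maximal regularity in Hilbert spaces \cite{DHP}. Also by \eqref{eq:cB1},
\[
|\langle\cB(v,\Phi),\Phi\rangle|\le\tfrac14|\Phi|_1^2+C\|v\|_{1,6}^4|\Phi|_0^2\qquad\text{for all }\Phi\in\cH^1.
\]
Both $R$ and its truncation are non-positive for $\rho\ge K$ and non-negative for $\rho\le-K$. Testing with $(\Theta-K)_+$ and $(\Theta+K)_-$ and using Gronwall's inequality, we get $\|\Theta\|_\infty\le K$ for every solution of either problem. So the truncation plays no role. The energy estimate for $\Phi$, with \eqref{eq:cB2} for $s=1/2$, gives \eqref{eq:stab} and uniqueness.

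For \eqref{eq:temp}, let $\chi=1$ if $t_0\le1$. Otherwise let $\chi$ be a cut-off in time with $\chi(t_0-1)=0$ and $\chi=1$ on $I$. Since $|\cdot|_{3/2}\le|\cdot|_0^{1/16}|\cdot|_{8/5}^{15/16}$ and $|\Theta|_0\le2K$, maximal regularity yields
\[
\|\chi\Theta\|_{\G(I')}\le C+C\|v\|_{L^6(I';W^{1,6})}\|\chi\Theta\|_{\G(I')}^{15/16},
\]
and the claim follows.
\end{proof}

\section{Global well-posedness and uniform bounds for the weather}\label{sec:global}

The energy has Gaussian tails. To obtain all moments of a strong norm, we therefore need a pathwise bound whose logarithm is subquadratic in the $L^2$-norm.

\begin{prop}\label{prop:apriori}
Let $v$ solve \eqref{eq:y} on $[0,\ell]$, where $\ell\le2$, and let $N\ge2$ satisfy
\[
K+\sup\|Z\|_{W^{2,\infty}}+\sup\|v\|_2+\|v\|_{L^2(0,\ell;V)}\le N.
\]
There is an absolute constant $C$ such that $\cN([1,2])\le N^{CN}$ if $\ell=2$, and $\cN([0,\ell])\le N^{CN}$ if $\|v_0\|_X\le N$.
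\end{prop}

\begin{proof}
By Lemma~\ref{lem:local} we may assume that everything is smooth. Let $u=u(v)$, and let $\pi$ be the mean-free solution of $-\LH\pi=\divH\divH\overline{y\otimes y}$. Then
\[
\partial_ty-\Delta y+u\cdot\nabla y+\nH\pi=\nH\theta+f,
\]
where $f$ collects $-u\cdot\nabla Z$ and the part of the pressure gradient which involves $Z$. With $\varphi=N(N+\|v\|_V)$ we have
\[
|\theta|\le CN,\qquad\|f\|_{L^2(G;L^\infty_z)}\le C\varphi,\qquad\int_0^\ell\varphi^2\le CN^4.
\]

\Step{1}{The $L^q$-inequality} For $2<q\le14$ and $\wy=(1+|y|^2)^{1/2}$, put
\[
Y_q=\int_\cO\wy^q,\qquad D_q=\int_\cO\wy^{q-2}|\nabla y|^2,\qquad g=\big(\overline{\wy^q}\big)^{1/2}.
\]
Then $\|g\|_2^2=Y_q$ and $\|g\|_{H^1(G)}^2\le C(Y_q+D_q)$. Test the equation with $\wy^{q-2}y$. After an integration by parts, the term with $\theta$ is at most $CND_q^{1/2}Y_q^{1/2-1/q}$. The term with $f$ is at most $C\varphi\|g\|_4^{2-2/q}$, and $\|g\|_4^2\le C\|g\|_2\|g\|_{H^1}$. Hence
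\begin{equation}\label{eq:Lq}
\tfrac1qY_q'+D_q\le I_q+C\varphi(Y_q+D_q)^{1/2}Y_q^{1/2-1/q},\qquad I_q=-\int_\cO\wy^{q-2}y\cdot\nH\pi .
\end{equation}
Suppose that $I_q\le\frac12(Y_q+D_q)+\Lambda$ on $[t_0,\ell]$ for a constant $\Lambda\ge0$. Since $Y_q\ge1$, we get $(Y_q^{2/q})'\le C(Y_q^{2/q}+\Lambda+\varphi^2)$. Therefore
\begin{equation}\label{eq:poly}
\sup_{[t_0,\ell]}Y_q+\int_{t_0}^\ell D_q\le(Y_q(t_0)+\Lambda+N)^C .
\end{equation}

\Step{2}{The pressure for $q=2+\delta$} Let $0<\delta\le1$ and define, on $G$,
\[
e=\overline{\wy^2},\qquad\mathsf d=\overline{\wy^\delta|\nabla y|^2}.
\]
Put $\gamma=2+\delta/2$ and $J=\int_Ge^\gamma$. By the Cauchy--Schwarz and Jensen inequalities,
\begin{equation}\label{eq:grade}
|\nH e|+|\nH\overline{y\otimes y}|\le Ce^{(2-\delta)/4}\mathsf d^{1/2}.
\end{equation}
As $\divH\overline y=0$, we may write
\[
I_q=-\int_G\overline{(\wy^\delta-e^{\delta/2})y}\cdot\nH\pi+\int_G\pi\,\overline y\cdot\nH e^{\delta/2}.
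\]
For $s>0$ we have $s|s^\delta-1|\le\delta(1+s^2)$. Taking $s=\wy e^{-1/2}$ shows that
\[
\big|\overline{(\wy^\delta-e^{\delta/2})y}\big|\le2\delta e^{(1+\delta)/2}.
\]
Let $r=(4+\delta)/3\in[4/3,5/3]$. The Calder\'on--Zygmund inequality and \eqref{eq:grade} give $\|\nH\pi\|_r\le CD_q^{1/2}J^{(2-\delta)/(4\gamma)}$, while $\|e^{(1+\delta)/2}\|_{r'}=J^{(1+\delta)/(2\gamma)}$. So the first integral is at most $C\delta D_q^{1/2}J^{1/2}$. The second integrand is at most $C\delta|\pi|e^{\delta/4}\mathsf d^{1/2}$. Since $\|\pi\|_\gamma\le C\|e\|_\gamma$, the second integral obeys the same bound.

By \eqref{eq:grade}, $|\nH e^{\gamma/2}|\le Ce^{1/2}\mathsf d^{1/2}$. The embedding $W^{1,1}(G)\hookrightarrow L^2(G)$ now gives
\[
J^{1/2}\le C\|e\|_1^{1/2}(Y_q+D_q)^{1/2}\le CN(Y_q+D_q)^{1/2}.
\]
Thus $|I_{2+\delta}|\le C_1\delta N(Y_q+D_q)$, with $C_1\ge1$ independent of $\delta$. We fix $\delta=1/(2C_1N)$. Then \eqref{eq:poly} holds for $q=2+\delta$ with $\Lambda=0$.

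\Step{3}{The pressure for $q=6$ and $q=14$} Integration by parts gives $|I_q|\le CD_q^{1/2}(\int_G\pi^2g^{2-4/q})^{1/2}$. Define $a,b,r$ by
\[
a=\frac{4+2\delta}{4+\delta},\qquad\frac1a+\frac{2-\delta/q}{b}=1,\qquad\frac2r+\frac{2-4/q}{b}=1.
\]
Then $b\le12/\delta$ and $2\le r\le3$. Since $e\le g^{4/q}$, we have $e^2\le e^{1+\delta/4}g^{(4-\delta)/q}$. Hence
\[
\int_G\pi^2g^{2-4/q}\le C\|e\|_r^2\|g\|_b^{2-4/q}\le C\|e^{1+\delta/4}\|_a\|g\|_b^{2-\delta/q}\le CY_{2+\delta}\|g\|_b^{2-\delta/q}.
\]
In two dimensions, $\|g\|_b\le Cb\|g\|_{H^1}$. It follows that
\[
|I_q|\le C\delta^{-1}Y_{2+\delta}^{1/2}(Y_q+D_q)^{1-\delta/(4q)}\le\tfrac12(Y_q+D_q)+\big(C\delta^{-1}Y_{2+\delta}^{1/2}\big)^{4q/\delta}.
\]
So \eqref{eq:poly} holds with $\Lambda=N^{CN}$ on any interval on which $Y_{2+\delta}\le N^C$.

\Step{4}{The vertical shear} The function $\zeta=\partial_zy$ vanishes on $\Gamma_u\cup\Gamma_b$ and solves
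\[
\partial_t\zeta-\Delta\zeta+u\cdot\nabla\zeta=(\divH y)\zeta-\zeta\cdot\nH y+\nH T+f_1,\qquad\|f_1\|_2\le C\varphi.
\]
For $r\in\{2,6\}$, put $Y=1+\|\zeta\|_r^r$, $D=\int|\zeta|^{r-2}|\nabla\zeta|^2$ and $S^2=D\int|y|^2|\zeta|^r$. Test with $|\zeta|^{r-2}\zeta$, move the horizontal derivatives off $y$ and $T$, and use
\[
\||\zeta|^{r-1}\|_2\le\||\zeta|^{r/2}\|_6\||\zeta|^{r/2-1}\|_3\le C(Y+D)^{1/2}Y^{1/2-1/r}.
\]
This gives \eqref{eq:Lq} for $(r,Y,D)$, with $CS$ in place of $I_q$. Integration by parts in $z$ shows that $\|\zeta\|_{r+1}^{r+1}\le CS$. So $S^2\le CD\|y\|_{2r+2}^2S^{r/(r+1)}$, and therefore
\[
CS\le\tfrac12D+C'\|y\|_{2r+2}^{2r+2}.
\]
Hence \eqref{eq:poly} holds for $(Y,D)$ with $\Lambda=C'\sup Y_{2r+2}$.

If $\|v_0\|_X\le N$, all these estimates start at $t_0=0$ and give $\sup[v]\le N^{CN}$. Otherwise, choose $t_1\le1/4$ with $\|y(t_1)\|_V\le CN$. Starting at $t_1$, apply the estimates with $q=2+\delta$, then $q=6$, then $r=2$. The dissipation terms and Sobolev's inequality provide $t_2\in[1/4,1/2]$ with $\|y(t_2)\|_{18}+\|\zeta(t_2)\|_6\le N^{CN}$. Starting at $t_2$, apply the estimates with $q=14$ and then $r=6$. We obtain $[v]\le N^{CN}$ on $[1/2,2]$.

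\Step{5}{The gradient} In the first case let $\chi=1$. In the second, let $\chi$ be a cut-off with $\chi=0$ on $[0,1/2]$ and $\chi=1$ on $[1,2]$. Let $M=N+\sup_{\operatorname{supp}\chi}[v]$. For $\omega\ge1$,
\[
(\partial_t+A+\omega)(\chi y)=(\chi'+\omega\chi)y+\chi F(T)-\chi B(v,v).
\]
Maximal regularity holds uniformly in $\omega$. Together with \eqref{eq:B3}, it yields
\[
\|\chi\nabla v\|_{L^6_{t,x}}\le C\omega M+C\omega^{-1/4}M\|\chi\nabla v\|_{L^6_{t,x}}.
\]
The choice $\omega=(2CM)^4$ completes the proof.
\end{proof}

Testing \eqref{eq:y} with $y$ bounds the energy in terms of $v_0$, $K$ and $Z$. Hence the solutions of \eqref{eq:y} are global, and they are bounded on compact intervals uniformly in $T$. We call $T$ \emph{admissible} if it is progressively measurable with values in $\BK$.

\begin{cor}\label{cor:mom}
Let $v$ solve \eqref{eq:weather} with an admissible $T$. Put $\cN_j=\cN([j,j+1])$ and $\mathcal E_j=\sup_{[j,j+2]}\|v\|_2^2+\int_j^{j+2}\|v\|_V^2$. Then
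\begin{equation}\label{eq:energy}
\PP\big(\mathcal E_j>Ce^{-cj}\|v_0\|_2^2+r\big)\le Ce^{-cr}.
\end{equation}
Moreover, $\E\cN_j^k\le C(k,r)$ for all $k$, provided that $j\ge1$ and $e^{-cj}\|v_0\|_2^2\le r$, or that $j=0$ and $\|v_0\|_X\le r$. The constants are uniform in $T$ and $j$.
\end{cor}

\begin{proof}
It\^o's formula gives $\mathrm d\|v\|_2^2+\|v\|_V^2\dd t\le C\dd t+2\langle v,\sigma\dd W\rangle$. Applying it to $\exp(\eta e^{(t-j)/2}\|v(t)\|_2^2)$ for small $\eta$ yields
\[
\E\exp(\eta\|v(j)\|_2^2)\le C\exp(\eta e^{-j/2}\|v_0\|_2^2).
\]
The exponential martingale inequality on $[j,j+2]$ then gives \eqref{eq:energy}. Now apply Proposition~\ref{prop:apriori} on $[j-1,j+1]$, with $Z$ restarted at $j-1$, or on $[0,1]$ if $j=0$. By \eqref{eq:energy} and Fernique's theorem, $N$ can be chosen with a Gaussian tail. So $N^{CN}$ has all moments.
\end{proof}

\section{The weather at frozen temperature}\label{sec:frozen}

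We recall some standard facts on the relative entropy $\Ent$. If $g$ is progressively measurable, then
\begin{equation}\label{eq:girs}
\Ent\Big(\operatorname{Law}\Big(W-\int_0^\cdot g\Big)\,\Big|\,\operatorname{Law}W\Big)\le\frac12\,\E\int\|g\|_2^2\dd t;
\end{equation}
see \cite[Appendix~A]{BKS}. Entropy decreases under measurable maps. For probability measures $\nu,\nu'$ with $\mathsf e=\Ent(\nu|\nu')$,
\begin{equation}\label{eq:ent}
\|\nu-\nu'\|_{\rm TV}\le1-\tfrac12e^{-\mathsf e},\qquad\nu(E)\le\frac{\mathsf e+\log2}{\log(1/\nu'(E))}.
\end{equation}
The Hellinger distance gives, for every function $f$ with values in a Hilbert space,
\begin{equation}\label{eq:hell}
|\nu(f)-\nu'(f)|^2\le2\min\{\mathsf e,2\|\nu-\nu'\|_{\rm TV}\}\big(\nu(|f|^2)+\nu'(|f|^2)\big).
\end{equation}

\subsection{Nudging}
Let $v$ solve \eqref{eq:weather} with an admissible $T$, and let $T'\in\BK$. Let $\tilde v$ solve the equation frozen at $T'$, with the same $W$ and with the additional force
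\[
-\lambda P_\lambda d,\qquad d=\tilde v-v,\qquad\lambda=C_0[v]^4+\kappa,\quad\kappa(t)\ge1 .
\]
Then \eqref{eq:diff} holds with $f=F(T'-T)$. So $d$ is locally bounded in $H$, the force is locally bounded in $D(A^2)$ and can be included in $Z$, and $\tilde v$ exists as long as $\kappa$ is locally bounded. Moreover, $\tilde v$ is the frozen solution driven by $W-\int g$, where
\begin{equation}\label{eq:g}
g=\lambda\sigma^{-1}P_\lambda d,\qquad\|g\|_2\le C\lambda^{m+1}\|d\|_2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:weather}\,(a)]
Take $T'=T$ and two initial data in a ball of $H$. Use no feedback on $[0,1]$, and take $\kappa=(2m+2)/(2-t)$ on $[1,2)$. By \eqref{eq:diff},
\[
\|d(t)\|_2^2\le(2-t)^{2m+2}\|d(1)\|_2^2,\qquad\text{so}\qquad\|g(t)\|_2\le C\cN_1^{4m+4}\|d(1)\|_2.
\]
Hence the solution driven by $W-\int g$ equals $v$ at time $2$. By Corollary~\ref{cor:mom}, $\E\int\|g\|_2^2$ is bounded in terms of the radius of the ball. By \eqref{eq:girs} and \eqref{eq:ent}, the laws of the two solutions at any time $t\ge2$ are at distance at most $1-\alpha$, where $\alpha>0$ depends only on $K$ and this radius.

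By \eqref{eq:energy}, $\E\|v(j)\|_2^2\le\frac12\|v_0\|_2^2+C$ for a large fixed $j$. These are the hypotheses of Harris' theorem \cite{HM,HMS}. It gives a unique invariant measure and the asserted rate, with constants depending only on those in the hypotheses. Letting $j\to\infty$ in Corollary~\ref{cor:mom} shows that the stationary solution satisfies $\E\cN_0^k\le C_k$. In particular, $\int\|v\|_{1,6}^6\dd\mu_T\le C$.
\end{proof}

Let $\Lambda(s)$ be operators of norm at most one from $V$ to a Hilbert space. By part (a), \eqref{eq:hell} and \eqref{eq:energy}, frozen solutions satisfy
\begin{equation}\label{eq:mix}
\Big|\E\int_n^{n+1}\Lambda(s)(v(s)-U(T))\dd s\Big|\le C(1+\|v_0\|_2)^Ce^{-cn}.
\end{equation}
Put $\eta_j=\int_j^{j+1}(v-U(T))\dd s$ and let $i\le j$. By \eqref{eq:mix} and the Markov property, $\E\,\eta_i\otimes\eta_j$ has trace norm at most $C(1+\|v_0\|_2)^Ce^{-c(j-i)}$, and likewise for the stationary solution. By (a) and \eqref{eq:hell}, these two operators differ by at most $C(1+\|v_0\|_2)^Ce^{-ci}$.

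Hence $\Sigma(T)=\sum_{j\in\mathbb Z}\E\,\eta_0\otimes\eta_j$, formed with the stationary solution, converges in trace norm. Summing the smaller of the two bounds over $i\le j$ gives, for $b\in\mathbb N$ and $\|\phi\|_V\le1$,
\begin{equation}\label{eq:GK}
\Big|\E\Big(\int_0^b\langle v-U(T),\phi\rangle_V\Big)^2-b\,\langle\Sigma(T)\phi,\phi\rangle_V\Big|\le C(1+\|v_0\|_2)^C .
\end{equation}

\begin{lem}[Freezing the temperature]\label{lem:freeze}
Let $v$ and $v'$ solve \eqref{eq:weather} on $[0,n]$ with the same initial datum, $v$ with an admissible $T$ and $v'$ with a frozen $T'\in\BK$. Let $f$ map $L^2(0,n;V)$ to a Hilbert space, with $|f(0)|\le1$ and $|f(a)-f(a')|\le(1+\|a\|+\|a'\|)\|a-a'\|$. Then
\[
|\E f(v)-\E f(v')|\le Cn^C(1+\|v_0\|_2)^C\Big(\E\Big[\cN([0,n])^{8m+8}\int_0^n\|T-T'\|_2^2\Big]\Big)^{1/2},
\]
where $\cN$ is formed with $v$.
\end{lem}

\begin{proof}
Nudge with $\kappa=1$ and $d(0)=0$. By \eqref{eq:diff}, $\int_0^n\|d\|_V^2\le C\int_0^n\|T-T'\|_2^2\le Cn$. Together with \eqref{eq:energy}, this bounds $\E|f(v)-f(\tilde v)|$ as claimed. It also bounds the second moments of $f(\tilde v)$ and $f(v')$ by $Cn^C(1+\|v_0\|_2)^C$. The remaining term $|\E f(\tilde v)-\E f(v')|$ is estimated by \eqref{eq:hell}, \eqref{eq:girs} and \eqref{eq:g}.
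\end{proof}

\subsection{Linear response}

\begin{proof}[Proof of Theorem~\ref{thm:weather}\,(b)]
Let $v$ be the solution frozen at $T$ with $v_0=0$. Put $f(v)=\int_n^{n+1}v$ and $U_n(T)=\E f(v)$, so that $\|U_n(T)-U(T)\|_V\le Ce^{-cn}$ by \eqref{eq:mix}.

\Step{1}{Expansion of $U_n$} We work on $[0,n+1]$ and put $\tn d^2=\sup\|d\|_2^2+\int\|d\|_V^2$. We write $O(h^a)$ for a random variable whose norm in each $L^k(\Omega)$ is at most $C_kn^C\|h\|_2^a$.

Nudge with $T'=T+h$, $\kappa=1$ and $d(0)=0$. Let $l$ be the energy solution of the linear problem
\[
\partial_tl+Al+B(v,l)+B(l,v)+\lambda P_\lambda l=F(h),\qquad l(0)=0,
\]
and let $g_l=\lambda\sigma^{-1}P_\lambda l$. By \eqref{eq:diff}, $\tn d+\tn l\le C\sqrt n\|h\|_2$. Hence $g$ and $g_l$ are $O(h)$ in $L^2(0,n+1;H)$. The event $\Omega'=\{\int\|g\|_2^2<1\}$ satisfies $\mathbf 1_{\Omega\setminus\Omega'}\le\int\|g\|_2^2=O(h^2)$.

Let $g^\flat$ equal $g$ until $\int_0^t\|g\|_2^2$ reaches one, and zero afterwards. Let $v^\flat$ be the solution frozen at $T+h$ and driven by $W-\int g^\flat$. Then $v^\flat=\tilde v$ on $\Omega'$. By Girsanov's theorem,
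\[
U_n(T+h)=\E\big[\Pi_{n+1}f(v^\flat)\big],\qquad\Pi_t=\exp\Big(\int_0^t\langle g^\flat,\mathrm dW\rangle-\frac12\int_0^t\|g^\flat\|_2^2\Big).
\]
All moments of $\Pi_t^{\pm1}$ are bounded. So Corollary~\ref{cor:mom}, applied under $\Pi_{n+1}\PP$, shows that $\sup[v^\flat]$ and $f(v^\flat)$ are $O(1)$.

The remainder $r=d-l$ solves the equation for $l$ with right-hand side $-B(d,d)$. Interpolating $L^4$ between $L^2$ and $L^6$, we find
\[
|\langle B(d,d),r\rangle|\le C\|d\|_V(\|d\|_4+\|\partial_zd\|_4)\|r\|_4\le C[d]^{3/4}\|d\|_V^{5/4}\|r\|_2^{1/4}\|r\|_V^{3/4}.
\]
By \eqref{eq:diff} and H\"older's inequality in time, $\tn r\le C\sup[d]^{3/4}\tn d^{5/4}$. We use this on $\Omega'$, and the bound for $\mathbf 1_{\Omega\setminus\Omega'}$ elsewhere. It follows that
\[
f(v^\flat)=f(v)+f(l)+O(h^{5/4}),\qquad\|g^\flat-g_l\|_{L^2(H)}=O(h^{5/4}).
\]
Since $\mathrm d\Pi=\Pi\langle g^\flat,\mathrm dW\rangle$, Burkholder's inequality gives first $\sup|\Pi-1|=O(h)$ and then $\Pi_{n+1}=1+\int\langle g_l,\mathrm dW\rangle+O(h^{5/4})$. Define the linear map
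\[
D_nh=\E\Big[f(l)+f(v)\int_0^{n+1}\langle g_l,\mathrm dW\rangle\Big].
\]
Then $\|D_nh\|_V\le Cn^C\|h\|_2$, and
\begin{equation}\label{eq:Dn}
\|U(T+h)-U(T)-D_nh\|_V\le C\big(e^{-cn}+n^C\|h\|_2^{5/4}\big).
\end{equation}

\Step{2}{The limit $n\to\infty$} Let $\|h\|_\infty\le1$. Apply \eqref{eq:Dn}, with $K+1$ in place of $K$, to $e^{-cn/2}h$, for both $n$ and $n+1$. Subtracting gives
\[
\|(D_{n+1}-D_n)h\|_V\le Ce^{-c'n}
\]
for some $c'>0$. Now let $\|h\|_3\le1$, and split $h$ at the height $a=e^{c'n/2}$. The lower part is bounded by $a$, and the upper part has $L^2$-norm at most $a^{-1/2}$. Hence $D_n$ converges exponentially fast in $\cL(L^3,V)$, to a limit $U'(T)$. Choosing $n$ in \eqref{eq:Dn} as a large multiple of $\log(2+1/\|h\|_3)$ proves (b).
\end{proof}

In particular, $U$ is Lipschitz from $(\BK,\|\cdot\|_3)$ to $V$. Being a limit of difference quotients, $U'(T)h$ is a Borel function of $T$.

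\begin{proof}[Proof of Theorem~\ref{thm:weather}\,(c)]
The formula and the trace bound were established in and before \eqref{eq:GK}. By \eqref{eq:GK}, Lemma~\ref{lem:freeze} and (b),
\[
\|\Sigma(T)-\Sigma(T')\|\le Cb^{-1}+Cb^C\|T-T'\|_3\qquad\text{for all }b\in\mathbb N.
\]
This gives continuity.

Suppose that $\Sigma(T)\phi=0$ for some $\phi\ne0$. Choose a finite linear combination $a$ of the $e_k$ with $\langle a,\phi\rangle_V=1$, and put $\alpha=b^{-1/2}$. Let $v$ be the frozen solution with $v_0=0$. Nudge a second solution $\tilde v$, also starting from $0$, towards $v+\alpha a$, with $\lambda=C_0[v+\alpha a]^4+\kappa$ and a constant $\kappa\ge2$.

The function $v+\alpha a$ solves the frozen equation up to a force of $L^2$-norm at most $C\alpha(1+\|v\|_V)$. So $d=\tilde v-v-\alpha a$ satisfies
\[
\tfrac{\mathrm d}{\mathrm dt}\|d\|_2^2+\tfrac12\|d\|_V^2+\tfrac\kappa2\|d\|_2^2\le C\alpha^2\kappa^{-1}(1+\|v\|_V^2),\qquad d(0)=-\alpha a .
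\]
It follows that $\E\int_0^b\|d\|_V^2\le C(b^{-1}+\kappa^{-1})$ and $\sup_t\E\|d(t)\|_2^4\le C\alpha^4$. By \eqref{eq:g} and Corollary~\ref{cor:mom}, $\E\int_0^b\|g\|_2^2\le C_\kappa$ uniformly in $b$.

Let $S(v)=\alpha\int_0^b\langle v-U(T),\phi\rangle_V$. By \eqref{eq:GK}, $S(v)\to0$ in probability as $b\to\infty$. On the other hand,
\[
\E|S(\tilde v)-S(v)-1|^2\le C(b^{-1}+\kappa^{-1}).
\]
For a large fixed $\kappa$ and all large $b$, the event $\{S>1/2\}$ thus has probability at least $1/2$ under the law of $\tilde v$. Its probability under the law of $v$ tends to zero, while the relative entropy stays bounded. This contradicts \eqref{eq:ent}.
\end{proof}

\section{Averaging and fluctuations}\label{sec:limit}

\subsection{Global well-posedness}
For a temperature path $T$ in $\BK$, let $\mathcal V(T)$ denote either the solution of the first equation in \eqref{eq:coupled} or the path $U(T(\cdot))$. Fix $\eps$, $\tau$ and the noise path. In both cases $\mathcal V(T)$ is bounded in $L^6(0,\tau;W^{1,6})$ uniformly in $T$, and
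\[
\int_0^t\|\mathcal V(T)-\mathcal V(T')\|_V^2\le C\int_0^t\|T-T'\|_3^2.
\]
This follows from \eqref{eq:diff} with $\lambda=0$, or from Theorem~\ref{thm:weather}, respectively. By \eqref{eq:stab}, the map $\Theta\mapsto\Theta[\mathcal V(T)]$ sends a difference $\Phi$ to a difference $\Phi'$ with
\[
\mathsf D_{\Phi'}(t)\le C\int_0^t|\Phi|_0|\Phi|_1\le\tfrac14\mathsf D_\Phi(t)+C\int_0^t\mathsf D_\Phi .
\]
For large $\omega$, the map is therefore a contraction for the norm $\sup_te^{-\omega t}\mathsf D_\Phi(t)^{1/2}$ on the set of $\Theta\in C(\cH^0)\cap L^2(\cH^1)$ with $\|\Theta\|_\infty\le K$. The Picard iterates are adapted. This proves existence and uniqueness for \eqref{eq:coupled} and \eqref{eq:climate}.

By \eqref{eq:cB1} and Theorem~\ref{thm:weather}\,(a), the nonlinear terms in \eqref{eq:climate} lie in $L^\infty(0,\tau;\cH^0)$. Hence $\hTh\in C([0,\tau];\cH^{7/4})$.

\subsection{The oscillating part of the velocity}
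Let $I=[t_0,t_0+\tau]$. All constants below are independent of $t_0\ge0$ and $\eps$. In the fast time $t/\eps$, the velocity solves \eqref{eq:weather} with an admissible temperature. By Corollary~\ref{cor:mom}, Minkowski's inequality and \eqref{eq:temp},
\begin{equation}\label{eq:unif}
\E\|v^\eps\|_{L^6(I;W^{1,6})}^k+\E\|\Theta^\eps\|_{\G(I)}^k\le C_k\qquad\text{for all }k.
\end{equation}
In particular, Theorem~\ref{thm:main}\,(a) holds for $\eps$ bounded away from zero, and we assume from now on that $\eps$ is small. Put
\[
\xi^\eps=v^\eps-U(T^\eps),\qquad b=\lceil\log^2\eps\rceil.
\]

\begin{lem}\label{lem:osc}
\emph{(a)} Let $\Lambda(s)$ be deterministic, strongly measurable operators of norm at most one from $V$ to a Hilbert space. For $t,t'\in I$ and $k\ge2$,
\[
\Big\|\int_t^{t'}\Lambda(s)\xi^\eps(s)\dd s\Big\|_{L^k(\Omega)}\le C_k\sqrt\eps\,|t'-t|^{1/2}.
\]

\emph{(b)} There is $C_*$ such that $\PP(\|v^\eps\|_{L^6(I;W^{1,6})}>C_*)\le C_k\eps^k$ for all $k$.

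\emph{(c)} Let $t_0=t_0(\eps)$, and assume that $T^\eps(t_0+\cdot)$ converges in probability in $C([0,\tau];L^2)$ to a deterministic $\hT$. Let $\phi:[0,\tau]\to V$ be piecewise continuous. Then
\[
\eps^{-1/2}\int_0^\tau\langle\phi(t),\xi^\eps(t_0+t)\rangle_V\dd t
\]
converges in law to a centred Gaussian with variance $\int_0^\tau\langle\Sigma(\hT)\phi,\phi\rangle_V\dd t$.
\end{lem}

\begin{proof}
We work in fast time and drop the superscript $\eps$. Let $\E_i$ denote conditional expectation given the past up to time $i$, with $\E_i=\E$ for $i\le0$.

(a) Extend $\Lambda$ by zero outside the interval of integration, and put $\xi_j=\int_j^{j+1}\Lambda\xi$. By \eqref{eq:emb} and \eqref{eq:unif}, the oscillation of $T$ in $L^3$ over $2b+1$ units of fast time is at most $C_k(b\eps)^{11/20}$ in $L^k(\Omega)$.

Let $0\le n\le\min\{j,2b\}$, and condition at time $i=j-n$. Replace $U(T(s))$ by $U(T(i))$, using the Lipschitz bound for $U$. Then replace $v$ by the solution frozen at $T(i)$, using Lemma~\ref{lem:freeze}. Finally apply \eqref{eq:mix}. With Corollary~\ref{cor:mom} and H\"older's inequality, we obtain
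\begin{equation}\label{eq:mixingale}
\|\E_{j-n}\xi_j\|_{L^k(\Omega)}\le C_k\big(e^{-cn}+b^C\eps^{11/20}\big).
\end{equation}
Now write
\begin{equation}\label{eq:tele}
\xi_j=\sum_{n=0}^b(\E_{j+1-n}-\E_{j-n})\xi_j+\E_{j-b}\xi_j .
\end{equation}
For fixed $n$, the summands are martingale differences in $j$, and they vanish if $n>j$. Sum over $p\le C/\eps$ consecutive values of $j$. By Burkholder's inequality and \eqref{eq:mixingale}, the martingales contribute at most $C_k\sqrt p$. The last terms contribute at most
\[
C_k\Big(\sum_je^{-c\min\{j,b\}}+p\,b^C\eps^{11/20}\Big)\le C_k\sqrt p,
\]
because $11/20>1/2$. This proves (a) for $|t'-t|\ge\eps$. For shorter intervals, use the Cauchy--Schwarz inequality and Corollary~\ref{cor:mom}.

(b) We must bound $\eps\sum_j\cN_j^6$, a sum over at most $C/\eps$ indices. Apply \eqref{eq:tele} to $\cN_j^6$. The martingales contribute $O(b\sqrt\eps)$ in every $L^k(\Omega)$, and the last terms with $j<b$ contribute $O(b\eps)$. For $j\ge b$, Corollary~\ref{cor:mom} gives $\E_{j-b}\cN_j^6\le C$ unless $\|v(j-b)\|_2^2>e^{cb}$. The latter happens for one of the indices with probability at most $C\eps^{-1}e^{-cb}$. Markov's inequality now gives (b).

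(c) By (a), it suffices to treat step functions $\phi$. Use the blocks $[ib,(i+1)b]$, $i\ge1$, which lie in the window and on which $\phi$ has a constant value $\phi_i$. The rest of the window contributes $O(b\sqrt\eps)$. Let $S_i=\int_{ib}^{(i+1)b}\langle\phi_i,\xi\rangle_V$ and $\E^i=\E_{ib}$. By \eqref{eq:mixingale},
\[
\|\E^iS_i\|_{L^2(\Omega)}\le C,\qquad\|\E^{i-1}S_i\|_{L^2(\Omega)}\le Cb^C\eps^{11/20}.
\]
There are at most $\tau/(\eps b)$ blocks, and the variables $(\E^i-\E^{i-1})S_i$ are orthogonal. Hence $\sqrt\eps\sum_i\E^iS_i\to0$ in $L^2(\Omega)$.

It remains to consider the martingale $\sqrt\eps\sum_i(S_i-\E^iS_i)$. Freeze the temperature at time $ib$ as in (a), now applying Lemma~\ref{lem:freeze} to a quadratic functional, and use \eqref{eq:GK}. This gives
\[
\E^i(S_i-\E^iS_i)^2=b\,\langle\Sigma(T(ib))\phi_i,\phi_i\rangle_V+O(1)\quad\text{in }L^1(\Omega).
\]
By continuity of $\Sigma$, the sum of the conditional variances of the martingale converges in probability to $\int_0^\tau\langle\Sigma(\hT)\phi,\phi\rangle_V$. Also $\eps^2\sum_i\E S_i^4\le C\eps b^3\to0$, which implies the Lindeberg condition. The martingale central limit theorem \cite[Corollary~3.1]{HH} completes the proof.
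\end{proof}

\subsection{Linearisation}
Let $\hTh\in C([0,\tau];\cH^{7/4})$ solve the climate equation, with $\|\hTh\|_\infty\le K$. By Lemma~\ref{lem:cB} and Theorem~\ref{thm:weather},
\[
L(t)=\cB(\cdot,\hTh(t))\in\cL(V,\cH^{-1/4})
\]
is continuous in $t$, and $\cK(t)$ is uniformly bounded from $\cH^{1/2}$ to $\cH^{-1}$.

Let $\cC f(t)=\int_0^te^{-(t-s)\cA}f(s)\dd s$. For a H\"older continuous $M$ with $M(0)=0$, integration by parts extends this definition to
\[
\cC\dot M(t)=e^{-t\cA}M(t)+\int_0^t\cA e^{-(t-s)\cA}(M(t)-M(s))\dd s .
\]
The smoothing estimates for $e^{-t\cA}$ show that $f\mapsto\cC f$ on $L^6(\cH^{-1})$ and $M\mapsto\cC\dot M$ on $C^{2/5}(\cH^{-1/4})$ are bounded into $C^\alpha(\cH^{1/2+\alpha})$ for some $\alpha>0$. Here we use $3/4<5/6$ and $3/8<2/5$. So both maps are compact into $C([0,\tau];\cH^{1/2})$.

For $Y_0\in\cH^{1/2}$ and $J\in C([0,\tau];\cH^{1/2})$, the Volterra equation
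\[
Y=e^{-t\cA}Y_0-J+\cC(\cK Y)
\]
has a unique solution $Y=\Psi(Y_0,J)$ in $C([0,\tau];\cH^{1/2})$, and $\Psi$ is bounded and linear. The mild solution of \eqref{eq:hass} is $\Psi(Y_0,J)$ with
\begin{equation}\label{eq:J}
J(t)=\int_0^te^{-(t-s)\cA}L(s)\Sigma(\hT(s))^{1/2}\dd\mathcal W(s).
\end{equation}

Shift the window $I$ to $[0,\tau]$ and put
\[
Y^\eps=\frac{\Theta^\eps-\hTh}{\sqrt\eps},\qquad M^\eps(t)=\frac1{\sqrt\eps}\int_0^tL\xi^\eps,\qquad J^\eps=\cC\dot M^\eps,
\]
as well as $\mathsf n=|Y^\eps(0)|_{1/2}+\|M^\eps\|_{C^{2/5}(\cH^{-1/4})}$. The next lemma holds pathwise.

\begin{lem}\label{lem:lin}
If $\|v^\eps\|_{L^6(I;W^{1,6})}\le C_*$, then $\sup_t|Y^\eps|_{1/2}\le C\mathsf n$. Moreover, for every $\eta>0$ there is $\delta>0$, independent of $\eps$ and $t_0$, such that the additional condition
\[
\sqrt\eps\,\mathsf n+\sup_{t\le\tau}\Big\|\int_0^t\xi^\eps\Big\|_V\le\delta
\]
implies $\sup_t|Y^\eps-\Psi(Y^\eps(0),J^\eps)|_{1/2}\le\eta\,\mathsf n$.
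\end{lem}

\begin{proof}
We have
\[
\cB(v^\eps,\Theta^\eps)-\cB(U(\hT),\hTh)=\sqrt\eps\,\cB(v^\eps,Y^\eps)+L\xi^\eps+L\big(U(T^\eps)-U(\hT)\big).
\]
Therefore
\begin{equation}\label{eq:Yeps}
Y^\eps=e^{-t\cA}Y^\eps(0)-J^\eps+\cC(\cK Y^\eps+E_1+E_2),\qquad E_1=-\cB(v^\eps-U(\hT),Y^\eps),
\end{equation}
where $E_2$ contains the Taylor remainders of $U$ and $\cR$. Since $\cH^{1/2}\hookrightarrow L^3(\cO)\times L^4(G)$, Theorem~\ref{thm:weather}\,(b) gives
\[
|E_2|_{-1}\le C|Y^\eps|_{1/2}\min\big\{1,(\sqrt\eps\,|Y^\eps|_{1/2})^{1/5}\big\}.
\]
By \eqref{eq:cB1} and H\"older's inequality with the kernel $(t-s)^{-3/4}\in L^{6/5}$,
\[
|Y^\eps(t)|_{1/2}^6\le C\mathsf n^6+C\int_0^t(1+\|v^\eps\|_{1,6})^6|Y^\eps|_{1/2}^6\dd s .
\]
Gronwall's inequality gives the first claim.

For the second, consider any sequence of paths with $\mathsf n>0$ which satisfy the hypotheses with $\delta\to0$. Then $E_2/\mathsf n\to0$ uniformly. The functions $Y^\eps/\mathsf n$ are bounded in $C(\cH^{1/2})$. By \eqref{eq:Yeps} and the compactness properties above, they are relatively compact in $L^2(\cH^{1/2})$.

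The functions $v^\eps-U(\hT)=\xi^\eps+U(T^\eps)-U(\hT)$ are bounded in $L^6(W^{1,6})$, and their primitives tend to zero in $V$. So they converge weakly to zero in $L^6(W^{1,6})$. By \eqref{eq:cB1}, $E_1/\mathsf n$ converges weakly to zero in $L^6(\cH^{-1})$. Since $\cC$ is compact, $\cC(E_1+E_2)/\mathsf n\to0$ in $C(\cH^{1/2})$. As
\[
Y^\eps-\Psi(Y^\eps(0),J^\eps)=\Psi(0,-\cC(E_1+E_2)),
\]
the second claim follows.
\end{proof}

By Lemma~\ref{lem:osc}\,(a) and Kolmogorov's continuity criterion,
\begin{equation}\label{eq:Mmom}
\E\|M^\eps\|_{C^{2/5}(\cH^{-1/4})}^k+\E\sup_{t\le\tau}\Big\|\eps^{-1/2}\int_0^t\xi^\eps\Big\|_V^k\le C_k\qquad\text{for all }k.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $t_0=0$, so that $Y^\eps(0)=0$. Outside the exceptional event of Lemma~\ref{lem:osc}\,(b), Lemma~\ref{lem:lin} and \eqref{eq:Mmom} bound all moments of $\sup|Y^\eps|_{1/2}$. The exceptional event contributes at most $O(\eps^k)$ for every $k$, by \eqref{eq:unif} and H\"older's inequality. This proves (a).

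By \eqref{eq:Mmom}, the laws of $J^\eps$ are tight in $C([0,\tau];\cH^{1/2})$. Test $J^\eps$ at finitely many times against eigenfunctions of $\cA$. Every linear combination of the resulting variables has the form considered in Lemma~\ref{lem:osc}\,(c), and the hypothesis of that lemma holds by (a). The limiting variance is that of the same combination for the process $J$ in \eqref{eq:J}. Hence $J^\eps\to J$ in law. By Lemma~\ref{lem:lin}, $Y^\eps-\Psi(0,J^\eps)\to0$ in probability. Thus $Y^\eps\to Y=\Psi(0,J)$ in law.

Finally, suppose that $Y\equiv0$. Then $J\equiv0$, so $L\Sigma(\hT)^{1/2}=0$ at almost every time. Since $\Sigma(\hT)^{1/2}$ has dense range and $L$ is continuous, $L(0)=0$. In particular, $u\cdot\nabla T_0=0$ for all divergence-free $u\in C_c^\infty(\cO;\R^3)$. Hence $T_0$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
We apply Lemma~\ref{lem:lin} with the constant reference solution $\Theta_*$, which satisfies $\|\Theta_*\|_\infty\le K$. Thus $Y^\eps=\eps^{-1/2}(\Theta^\eps-\Theta_*)$. Let $S(t)$ be the linearised semigroup.

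\Step{1}{Bounds for long times} Choose $\tau_1$ with $\|S(\tau_1)\|\le1/4$. Let $\delta$ belong to $\eta=1/4$ and windows of length $\tau_1$. Fix $t_1$ with $|\hTh(t_1)-\Theta_*|_{1/2}\le\delta/4$. For $l\ge0$, put
\[
I_l=[t_1+l\tau_1,t_1+(l+1)\tau_1],\qquad y_l=|Y^\eps(t_1+l\tau_1)|_{1/2},
\]
and let $m_l$ be the H\"older norm of $M^\eps$ for the window $I_l$.

Let $\Omega_\eps$ be the event on which $\sqrt\eps\,y_0\le\delta/2$ and, for all $l\le\eps^{-N-1}$,
\[
\|v^\eps\|_{L^6(I_l;W^{1,6})}\le C_*,\qquad m_l\le\eps^{-1/4},\qquad\sup_{t\in I_l}\Big\|\int_{t_1+l\tau_1}^t\xi^\eps\Big\|_V\le\eps^{1/4}.
\]
By Theorem~\ref{thm:main}\,(a), Lemma~\ref{lem:osc}\,(b) and \eqref{eq:Mmom} with large $k$, we have $\PP(\Omega_\eps)\to1$. On $\Omega_\eps$, Lemma~\ref{lem:lin} gives by induction
\[
y_{l+1}\le\tfrac12y_l+Cm_l,\qquad\sqrt\eps\,y_l\le\tfrac\delta2+C\eps^{1/4}.
\]
The second bound ensures that the lemma applies in each step, for small $\eps$. Consequently,
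\[
\sup_{I_l}|Y^\eps|_{1/2}\le C2^{-l}\eps^{-1/2}+C\sum_{i\le l}2^{i-l}m_i\qquad\text{on }\Omega_\eps .
\]
Since $t_\eps/|\log\eps|\to\infty$, it follows that
\[
\limsup_{\eps\to0}\E\big[\mathbf 1_{\Omega_\eps}|Y^\eps(t_\eps-s)|_{1/2}\big]\le C\qquad\text{for every }s>0,
\]
with $C$ independent of $s$.

\Step{2}{Identification of the limit} Fix $s$ and apply Lemma~\ref{lem:lin} on $[t_\eps-s,t_\eps+\tau]$. It shows that $T^\eps\to T_*$ on this window, where $\Theta_*=(T_*,\rho_*)$, and that
\[
Y^\eps(t_\eps+t)=S(t+s)Y^\eps(t_\eps-s)+\Psi(0,J^\eps)(t+s)+o(1)
\]
in probability, uniformly in $t\in[-s,\tau]$. As in the previous proof, the second term converges in law to the solution $Y^{(s)}$ of \eqref{eq:hass} which starts from zero at time $-s$. On $[0,\tau]$, the first term is at most $Ce^{-cs}|Y^\eps(t_\eps-s)|_{1/2}$.

Since $S$ decays exponentially, $Y^{(s)}$ converges in $L^2(\Omega;C([0,\tau];\cH^{1/2}))$ to the unique stationary solution of \eqref{eq:hass} as $s\to\infty$. Letting first $\eps\to0$ and then $s\to\infty$, and using Step~1, completes the proof.
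\end{proof}

\end{document}
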